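# A one-formula counterexample to Yau's scalar curvature integral bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Zhu, and independently Xu, constructed complete metrics on $\mathbb R^3$ with positive Ricci curvature for which $R^{-1}\int_{B(p,R)}\operatorname{Scal}\,dV$ is unbounded. We give a short, self-contained proof of this theorem. The metric is given by one formula on all of $\mathbb R^3$, and its curvature is checked directly, with no gluing, smoothing or iteration.

## 1. Introduction

Yau [9, Problem 9] asked whether every complete noncompact $n$-manifold with $\operatorname{Ric}\ge0$ satisfies
$$\limsup_{R\to\infty}R^{2-n}\int_{B(p,R)}\operatorname{Scal}\,dV<\infty .$$
This holds when the sectional curvature is nonnegative (Petrunin [6]), and for three-manifolds with a pole (Zhu [10], Xu [7]). In general it fails.

**Theorem 1** (Hao–Zhu [4], Xu [8]). *There are a smooth complete metric on $\mathbb R^3$ with $\operatorname{Ric}>0$ and constants $c,\mu>0$ such that, for every $p$ and all sufficiently large $R$,*
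$$\int_{B(p,R)}\operatorname{Scal}\,dV\ \ge\ c\,R^{1+\mu}.$$

Since $\mathbb R^3$ has one end, this contains the main theorem of Hao and Zhu [4, Theorem 1.1], which asserts that the limit superior is infinite. The power rate is due to Xu.

### Previous proofs

Hao and Zhu cut a lens with a large curvature integral out of a smoothed toric metric. They glue it to a pair of pants, a neck and a cylinder, and then glue infinitely many such blocks together.

Xu's proof is, to my knowledge, the simplest so far, and it gives $\mu=1/32$. His construction has three parts.

1. He defines an explicit metric on $[1,\infty)\times S^2$. Its Ricci positivity is proved by a determinant estimate that is split into three ranges and uses numerically tuned constants.
2. He builds a second Ricci-positive metric, on a ball with matching non-round boundary, by conformally deforming half of a toric three-sphere.
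3. He compares second fundamental forms and applies Perelman's gluing theorem [5].

Cheng [2] gave different counterexamples, with a pole, in dimensions $n\ge4$.

### The metric

On $\mathbb R^3$ use the coordinates $r=|x|$, $z=x_3/r\in[-1,1]$, and the angle $\theta$ about the $x_3$-axis. The unit sphere has the metric $g_{S^2}=dz^2/(1-z^2)+(1-z^2)\,d\theta^2$.

Fix a smooth nondecreasing function $\ell(r)$ with $\ell=1$ for $r\le1$ and $\ell=r$ for $r\ge2$. For $\varepsilon\ge0$, define $L(r)\geq 1$ and $U(r,z)\in[1,L]$ by
$$L=\ell^{\,20\varepsilon},\qquad e^{-U^2}=(1-z^2)\,e^{-1}+z^2e^{-L^2}.\tag{1}$$
Thus $U=1$ on the equatorial plane and $U=L$ on the axis. Put
$$g=N^2dr^2+r^2\Big(\frac{dz^2}{F}+F\,d\theta^2\Big),\qquad F=(1-z^2)\frac UL,\qquad N^2=\frac{1+5r^2}{1+r^2}\,L\,U^{2\varepsilon}.\tag{2}$$

**Theorem 2.** *For every sufficiently small $\varepsilon>0$, the metric (2) has all the properties in Theorem 1, with $\mu=20\varepsilon^2/(1+10\varepsilon)$.*

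Geometrically, the spheres of constant $r$ become thin spindles whose curvature concentrates near the tips. There $N$, and hence the volume element, is about $L^\varepsilon$ times its value on the equator. The curvature integral gains this factor. Distances do not, because one can travel outward along the equator.

### What is new

The new contributions are the metric (2) and the proof. The statement of Theorem 1 is known, and our exponent is smaller than Xu's.

A truncated logarithm like (1), and a radial coefficient that grows with it, already appear in Xu's end [8]. Slowly varying cross-sections with a fixed volume form are a device of Colding and Naber [3, Lemma 2.1]. The simplification comes from three choices.

- **The profile is constant when $L=1$.** On a fixed ball, $g$ is then a small perturbation of a convex hyperboloid. This removes parts 2 and 3 of Xu's construction entirely.
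- **The cross-sections $dz^2/F+F\,d\theta^2$ have a fixed area form.** Their curvature is linear in $F$. All second radial derivatives cancel from the radial Ricci curvature, which is the one delicate entry.
- **One small parameter controls everything.** After normalization, the tangential Ricci entries have lower bounds of order $1$, the radial entry has one of order $\varepsilon$, and the square of the mixed entry is of order $\varepsilon^2$. One crude estimate covers the whole end.

Only textbook Riemannian geometry is used. Throughout, $\varepsilon\le10^{-6}$.

## 2. Smoothness, completeness, and the ball $r\le2$

If $r\le1$ or $\varepsilon=0$, then $L=U=1$ and $g$ equals
$$g_0=\frac{1+5r^2}{1+r^2}\,dr^2+r^2g_{S^2}.$$
This is the metric of the graph of $2\sqrt{1+|x|^2}$ in $\mathbb R^4$. That function has positive definite Hessian, so $g_0$ is a smooth metric of positive sectional curvature.

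To check smoothness along the rest of the axis, put $w=U/L$. This is a smooth positive function of $(L,z)$ that equals $1$ at $z=\pm1$. Therefore
$$\frac{dz^2}F+F\,d\theta^2=w\,g_{S^2}+\frac{w^{-1}-w}{1-z^2}\,dz^2$$
is a smooth tensor on $S^2$, depending smoothly on $L$. It equals $g_{S^2}$ at the poles, so it is positive definite everywhere.

Hence $g$ is a smooth metric on $\mathbb R^3$, and $g\to g_0$ in $C^2$ on compact sets as $\varepsilon\to0$. In particular, $\operatorname{Ric}_g>0$ on $\{r\le2\}$ for all sufficiently small $\varepsilon>0$. Fix such an $\varepsilon$.

Since $N\ge1$, we have $d_g(0,x)\ge|x|$, so $g$ is complete.

## 3. Positive Ricci curvature for $r\ge2$

We work off the axis until the end of this section. Write $f'=\partial_zf$ and $\dot f=r\,\partial_rf$, and set
$$K=-\frac{F''}2,\qquad D=-\frac{(FN')'}N,\qquad M=\frac{F'N'}{2N},\qquad a=\frac{\dot N}N,\qquad b=\frac{\dot F}{2F}.$$
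Let $e_0,e_1,e_2$ be the unit vectors along $\partial_r,\partial_z,\partial_\theta$.

**Lemma 3** (Ricci tensor). *We have $\operatorname{Ric}_{02}=\operatorname{Ric}_{12}=0$ and*
$$\begin{aligned}
r^2\operatorname{Ric}_{00}&=D+\frac{2(a-b^2)}{N^2},\\
r^2\operatorname{Ric}_{11}&=K+D+M+\frac{(1-b)(a-1)+\dot b}{N^2},\\
r^2\operatorname{Ric}_{22}&=K-M+\frac{(1+b)(a-1)-\dot b}{N^2},\\
r^2\operatorname{Ric}_{01}&=\frac{\sqrt F}N\Big((1+b)\frac{N'}N-b'-b\frac{F'}F\Big).
\end{aligned}$$

*Proof.* Write $g=\bar g+Q^2d\theta^2$ with $\bar g=N^2dr^2+P^2dz^2$, $P=r/\sqrt F$ and $Q=r\sqrt F$. Let $\bar K$ be the Gauss curvature of $\bar g$, and let $H=Q^{-1}\operatorname{Hess}_{\bar g}Q$. The warped product formulas [1, 9.106] say that, for $i,j\in\{0,1\}$,
$$\operatorname{Ric}_{ij}=\bar K\delta_{ij}-H_{ij},\qquad \operatorname{Ric}_{i2}=0,\qquad \operatorname{Ric}_{22}=-H_{00}-H_{11}.$$
Since $PQ=r^2$, $P_r=(1-b)/\sqrt F$, $Q_r=(1+b)\sqrt F$ and $Q'/P=F'/2$, we find
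$$\begin{aligned}
\bar K&=-\frac{(N'/P)'+(P_r/N)_r}{NP}=\frac1{r^2}\Big(D+M+\frac{\dot b+(1-b)(a+b)}{N^2}\Big),\\
H_{00}&=\frac{N'Q'}{NP^2Q}+\frac{(Q_r/N)_r}{NQ}=\frac1{r^2}\Big(M+\frac{\dot b+(1+b)(b-a)}{N^2}\Big),\\
H_{11}&=\frac{(Q'/P)'}{PQ}+\frac{P_rQ_r}{N^2PQ}=\frac1{r^2}\Big(-K+\frac{1-b^2}{N^2}\Big),\\
H_{01}&=\frac{Q_r'-Q_rN'/N-Q'P_r/P}{NPQ}=\frac{\sqrt F}{r^2N}\Big(b'+b\frac{F'}F-(1+b)\frac{N'}N\Big).
\end{aligned}$$
Substitution gives the lemma. ∎

All terms will be compared with $E=e^{U^2-1}$, which satisfies $1\le U\le E$ and $U^5\le3E$. Put $\lambda=1-e^{1-L^2}\in[0,1)$ and $s=(1-z^2)E$. Then (1) reads $E=1/(1-\lambda z^2)$, and so
$$UU'=\lambda zE,\qquad \lambda z^2E=E-1,\qquad 1-s=z^2e^{U^2-L^2}.\tag{3}$$
In particular, $|U'|\le E/U$ and $0\le s\le1$.

**Lemma 4** (derivatives in $z$).
$$LK\ge\frac E{2U},\qquad LD\ge\varepsilon\Big(\frac E{2U^3}-\frac2U\Big),\qquad L|M|\le\varepsilon\,\frac EU .$$

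*Proof.* Put $Y=(1-z^2)U'^2/U$ and $Z=-\big((1-z^2)U'\big)'$. From $LF=(1-z^2)U$ and $N'/N=\varepsilon U'/U$ we get
$$LK=U+zU'+\tfrac12Z,\qquad LD=\varepsilon(Z-\varepsilon Y),\qquad LM=\varepsilon\big(\tfrac12Y-zU'\big).$$
By (3), $(1-z^2)U'=\lambda zs/U$ and $zs'=-2(1-s)E$. Hence
$$zU'=\frac{E-1}U,\qquad Y=\frac{\lambda s(E-1)}{U^3},\qquad Z=Y+\frac{2\lambda(1-s)E}U-\frac{\lambda s}U .$$
Thus $0\le Y\le zU'\le E/U$, which gives the bound on $M$. Also $Z\ge-1/U$ and $U\ge1/U$, so $LK\ge(E-\frac12)/U\ge E/(2U)$. Finally, (3) gives $\lambda E\ge E-1$, so $\lambda(E-1)\ge E-2$ and
$$Z-\varepsilon Y\ \ge\ \frac Y2+\frac{2\lambda(1-s)E}U-\frac1U\ \ge\ \frac{\lambda(E-1)}{2U^3}-\frac1U\ \ge\ \frac E{2U^3}-\frac2U .$$
This is the bound on $D$. ∎

**Lemma 5** (derivatives in $r$). *For $r\ge2$,*
$$a\ge10\varepsilon,\qquad -10\varepsilon s\le b\le0,\qquad |b'|\le40\varepsilon E,\qquad |\dot b|\le\varepsilon E/U .$$

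*Proof.* Here $\dot L=20\varepsilon L$. Differentiating (1) gives
$$\frac{\dot U}U=20\varepsilon q,\qquad\text{where}\quad q=z^2\,\frac{L^2e^{-L^2}}{U^2e^{-U^2}}=(1-s)\frac{L^2}{U^2}.$$
Since $1\le U\le L$ and $te^{-t}$ decreases for $t\ge1$, we have $1-s\le q\le z^2$. The bounds on $b=10\varepsilon(q-1)$ follow. All three factors of $N^2$ in (2) are nondecreasing in $r$, so $a\ge\dot L/(2L)=10\varepsilon$.

Logarithmic differentiation of $q$ gives, for $z\neq0$,
$$q'=\frac{2q}z+2q\Big(U-\frac1U\Big)U',\qquad \dot q=40\varepsilon q\,\big[q(U^2-1)-(L^2-1)\big].$$
Hence $|q'|\le2+2E\le4E$. Since $t^2e^{1-t}\le2$ for $t\geq 0$, also
$$|\dot q|\le40\varepsilon qL^2\le40\varepsilon L^4e^{1-L^2}\frac E{U^2}\le80\varepsilon\,\frac EU .$$
Both bounds extend to $z=0$ by continuity. Multiplying them by $10\varepsilon$ and using $800\varepsilon\le1$ finishes the proof. ∎

We now insert these bounds into Lemma 3. Write $R_{ij}=Lr^2\operatorname{Ric}_{ij}$. For $r\ge2$ the first factor of $N^2$ in (2) lies in $[4,5]$, so
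$$\frac1{5U}\le\frac L{N^2}\le\frac14 .$$

**Radial entry.** Since $a-b^2\ge10\varepsilon-100\varepsilon^2\ge5\varepsilon$,
$$R_{00}\ \ge\ \varepsilon\Big(\frac E{2U^3}-\frac2U\Big)+\frac{10\varepsilon}{5U}\ =\ \frac{\varepsilon E}{2U^3}.\tag{4}$$

**Tangential entries.** We have $(1\pm b)(a-1)\ge-1-10\varepsilon$ and $E/U\ge1$. So for $i=1,2$,
$$R_{ii}\ \ge\ \frac E{2U}-\frac{2\varepsilon}U-\frac{\varepsilon E}U-\frac14\Big(1+10\varepsilon+\frac{\varepsilon E}U\Big)\ \ge\ \Big(\frac14-6\varepsilon\Big)\frac EU\ \ge\ \frac E{5U}.\tag{5}$$

**Mixed entry.** The three terms in the bracket satisfy
$$\Big|(1+b)\frac{N'}N\Big|\le\varepsilon E,\qquad |b'|\le40\varepsilon E,\qquad \Big|b\frac{F'}F\Big|\le10\varepsilon s\Big(\frac2{1-z^2}+E\Big)\le30\varepsilon E .$$
The factor in front is $L\sqrt F/N\le\frac12\sqrt{(1-z^2)U}\le\frac12\sqrt{U/E}$. Therefore
$$|R_{01}|\le40\varepsilon\sqrt{UE}.\tag{6}$$

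By (4), (5) and (6),
$$\frac{R_{01}^2}{R_{00}R_{11}}\ \le\ 16000\,\varepsilon\,\frac{U^5}E\ \le\ 48000\,\varepsilon\ <\ \frac14 .$$
As a quadratic form, $(R_{ij})$ is therefore at least half of its diagonal part, and so
$$\operatorname{Ric}\ \ge\ \frac{\varepsilon E}{4U^3Lr^2}\;g\qquad(r\ge2).$$
Both sides are continuous, so this also holds on the axis. Together with Section 2, this proves that $\operatorname{Ric}>0$ on all of $\mathbb R^3$.

## 4. The scalar curvature integral

**Distances.** Any point can be reached from the origin by moving radially in the equatorial plane and then along a meridian. On the first leg $U=1$, so $N\le\sqrt{5L}$. On the second leg the line element is at most $r\sqrt L\,|dz|/\sqrt{1-z^2}$. Since $L$ is nondecreasing, the total length is at most $(\sqrt5+\pi/2)\,r\sqrt{L(r)}$. Hence
$$\{r\le\rho\}\subset B\big(0,\,4\rho^{1+10\varepsilon}\big)\qquad(\rho\ge2).\tag{7}$$

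**Curvature.** The volume form is $dV=Nr^2\,dr\,dz\,d\theta$. For $r\ge2$ we have $N\ge2\sqrt L\,U^\varepsilon$. Ricci positivity, (5) and (3) give
$$\operatorname{Scal}\ \ge\ \operatorname{Ric}_{22}\ \ge\ \frac E{5ULr^2}\ \ge\ \frac{U'}{5Lr^2}.$$
The scalar curvature is positive everywhere, and $U$ runs from $1$ to $L=r^{20\varepsilon}$ as $z$ runs from $0$ to $1$. So for all large $\rho$,
$$\begin{aligned}
\int_{\{r\le\rho\}}\operatorname{Scal}\,dV
&\ \ge\ \frac{4\pi}5\int_2^\rho\frac1{\sqrt L}\int_0^1U^\varepsilon U'\,dz\,dr\\
&\ =\ \frac{4\pi}{5(1+\varepsilon)}\int_2^\rho\frac{L^{1+\varepsilon}-1}{\sqrt L}\,dr
\ \ge\ \rho^{\,1+10\varepsilon+20\varepsilon^2}.
\end{aligned}\tag{8}$$

Now let $p\in\mathbb R^3$, let $R$ be large, and define $\rho$ by $R=8\rho^{1+10\varepsilon}$. By (7),
$$B(p,R)\supset B(0,R/2)\supset\{r\le\rho\}.$$
Then (8) yields
$$\int_{B(p,R)}\operatorname{Scal}\,dV\ \ge\ \Big(\frac R8\Big)^{1+\mu},\qquad \mu=\frac{20\varepsilon^2}{1+10\varepsilon}>0 .$$
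In particular, $R^{-1}\int_{B(p,R)}\operatorname{Scal}\,dV\to+\infty$ for every $p$. This proves Theorem 2, and with it Theorem 1. ∎
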